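\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Better Policy Survives When the Voters Are Few}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body of $n$ voters has to settle $t$ independent yes/no issues with a single policy. By Anscombe's paradox, the policy that sides with the majority on every issue can be voted down. Constantinescu and Wattenhofer showed how to find a policy that survives the vote and sides with the majority on at least $\lfloor t/2\rfloor+1$ issues, which is best possible if the number of voters is unrestricted. We show that the best guarantee for given $n$ and $t$ is $t/2+\Theta(1+t/n)$ issues. This holds for all $n$ and $t$, with no assumption on the voters' opinions, and such a policy can be found in expected polynomial time. We also give a deterministic algorithm reaching $t/2+t/(n+2)-O(\sqrt{n\log n})$ issues, whose gain over $t/2$ is within a factor of about two of optimal on long agendas. Finally, we show that the price of majority support, introduced by Fritsch and Wattenhofer, tends to exactly $2/3$.
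\end{abstract}

\section{Introduction}

A small town was governed by a council of five. Every spring the clerk polled the councillors on each open question, wrote the more popular answer into the town plan, and put the plan to a vote. One year the plan was rejected: three councillors found more in it to dislike than to like (Figure~\ref{fig:example}).

The clerk looked the matter up and learned that a plan passing the vote can always be found, but that it may have to overrule the majority on almost half of the questions. Yet the councils in these discouraging examples had more members than questions, and hers had five members and a long agenda. Could she promise more?

\begin{figure}[t]
\centering
\begin{tabular}{c|cccccc}
 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$v_1$ & $+$ & $+$ & $-$ & $-$ & $-$ & $-$\\
$v_2$ & $-$ & $-$ & $+$ & $+$ & $-$ & $-$\\
$v_3$ & $-$ & $-$ & $-$ & $-$ & $+$ & $+$\\
$v_4$ & $+$ & $+$ & $+$ & $+$ & $+$ & $+$\\
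$v_5$ & $+$ & $+$ & $+$ & $+$ & $+$ & $+$
\end{tabular}
\caption{Five voters and six issues. Every issue has a majority for $+$, but the first three voters reject the all-$+$ policy. After reversing the last issue, $v_1$ and $v_2$ abstain and the policy wins by two votes to one.}
\label{fig:example}
\end{figure}

The question arises whenever a board, a cabinet or a coalition adopts a package with many items. In the model we use, each of $n$ voters has an opinion on each of $t$ binary issues. A voter supports a policy if it matches their opinions on more than half of the issues, opposes it if it matches on fewer than half, and abstains otherwise. A policy survives if it has at least as many supporters as opponents. Let $g(n,t)$ be the largest number such that, whatever the opinions, some surviving policy agrees with the issue-wise majority on at least $t/2+g(n,t)$ issues. The main theorem of \cite{CW} gives $g(n,t)\ge 1/2$, together with a polynomial algorithm.

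\medskip
\textbf{Our Contribution.} We prove that, for an absolute constant $c>0$ and all $n,t\ge1$,
\[
\max\Big\{\frac12,\ \frac{ct}{n}\Big\}\ \le\ g(n,t)\ \le\ \Big\lceil\frac{t}{\lfloor n/2\rfloor+1}\Big\rceil .
\]
Hence $g(n,t)=\Theta(1+t/n)$. The new part is the lower bound $ct/n$ (Theorem~\ref{th:main}). A policy achieving it can be found in expected polynomial time. If no issue is tied, the policy can be taken to win strictly.

The proof has two parts. For long agendas we build a policy that is supported by all voters on the majority side of one well-chosen issue. This is deterministic and gives $g(n,t)\ge t/(n+2)-O(\sqrt{n\log n})$ (Theorem~\ref{th:many}). For shorter agendas the error term swamps the gain. There we draw a policy from a correlated distribution under which the voters react almost as they would to a uniformly random policy, while the number of agreements with the majority fluctuates much more.

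We do not determine the leading constant. On long agendas our two bounds differ by a factor of about two.

\textbf{Appendix.} The appendix shows that large majorities are no substitute for few voters. This determines the limiting price of majority support, left open in \cite{FW}.

\subsection{Related Work}

The paradox is due to Anscombe \cite{Ans}. Much of the later work gives conditions that exclude it, such as an average majority of at least three-fourths (Wagner \cite{Wag}) or single-switch preferences (Laffond and Lain\'e \cite{LL}).

Fritsch and Wattenhofer \cite{FW} asked how far one has to move from the issue-wise majority when the paradox does occur. Counting abstentions as support, they showed that $\lfloor t/2\rfloor+1$ agreements can be guaranteed, and gave a tight example with $2t-1$ voters. Constantinescu and Wattenhofer \cite{CW} proved this guarantee in the present model, made it algorithmic, and showed that deciding whether one more agreement is possible is NP-hard. Baharav, Constantinescu and Wattenhofer \cite{BCW} extended the guarantee of more than one half to issues with common weights, and showed that it fails for voter-specific weights. To our knowledge, no earlier general guarantee improves as $t/n$ grows.

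Our probabilistic argument starts from the expectation studied in \cite{CW}, which goes back to an identity in \cite{FW}. Several tools come from elsewhere. Section~\ref{sec:many} uses the linear-algebraic rounding of Beck and Fiala \cite{BF} and Raghavan's pessimistic estimators \cite{Rag}. Lemma~\ref{lem:weights} is a variant of Lewis weights \cite{Lew}, proved by the contraction argument of Cohen and Peng \cite{CP}. Adjusting Gaussian correlations in advance, to undo the distortion caused by rounding, is an idea of Krivine \cite{Kri}. Our normal approximation uses Gaussian integration by parts in the manner of Chatterjee \cite{Cha}, and a differential equation for the characteristic function in the manner of Tikhomirov \cite{Tik}.

\section{Preliminaries}

We encode opinions by signs. A \emph{profile} $\calP$ consists of votes $v_1,\dots,v_n\in\{\pm1\}^t$, and a \emph{policy} is a vector $p\in\{\pm1\}^t$. Voter $i$ supports, abstains on, or opposes $p$ according to whether $\ip{v_i}{p}$ is positive, zero or negative. The \emph{balance} of $p$ is
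\[
b_{p,\calP}=\sum_{i=1}^n\sgn\ip{v_i}{p}.
\]
The policy is \emph{non-losing} if $b_{p,\calP}\ge0$ and \emph{winning} if $b_{p,\calP}>0$.

As in \cite{CW}, we negate issues so that the all-ones vector $\one$ is an issue-wise majority. Thus every profile satisfies
\begin{equation}\label{eq:maj}
\sum_{i=1}^n v_{i,j}\ge0\qquad\text{for every issue } j .
\end{equation}
Write $|p|$ for the number of entries $+1$ in $p$, and $b_p=\ip{\one}{p}=2|p|-t$. It is convenient to put $v_0=\one$. Negating $p$ negates both $b_p$ and $b_{p,\calP}$.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\preceq$ for the positive semidefinite order, and $\odot$ for the entrywise product. Scalar functions such as $\sinh$ act on vectors and matrices \emph{entrywise}. The form $\ip{x}{y}=\sum_jx_jy_j$ involves no conjugation, and $\ii$ is the imaginary unit. All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute.

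When $t=O(n)$ we rely on the known guarantee.

\begin{theorem}[Constantinescu and Wattenhofer \cite{CW}]\label{th:CW}
Every profile has a non-losing policy with $|p|>t/2$, and one can be computed deterministically in polynomial time.
\end{theorem}

The upper bound on $g(n,t)$ comes from repeating the columns of the example in \cite{FW}, as in Figure~\ref{fig:example}.

\begin{lemma}\label{lem:upper}
Let $m=\lfloor n/2\rfloor+1$. There is a profile with $n$ voters and $t$ issues in which every non-losing policy has $|p|\le t/2+\lceil t/m\rceil$.
\end{lemma}
\begin{proof}
Split the issues into sets $J_1,\dots,J_m$ of size at most $\lceil t/m\rceil$. Voter $i\le m$ votes $+1$ exactly on $J_i$, and the other voters vote $\one$. Each issue receives $n-m+1\ge n/2$ votes for $+1$, so \eqref{eq:maj} holds. For $i\le m$ we have $\ip{v_i}{p}=2\sum_{j\in J_i}p_j-b_p$. So if $b_p>2\lceil t/m\rceil$, then $m>n/2$ voters oppose $p$.
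\end{proof}

\section{Following One Issue Is Enough on Long Agendas}\label{sec:many}

By \eqref{eq:maj}, a policy is non-losing as soon as it is supported by everyone who votes $+1$ on some fixed issue. In this section we find such a policy, first allowing fractional entries and then rounding.

\begin{lemma}\label{lem:column}
One can compute in polynomial time an issue $j$ and a vector $z\in[-1,1]^t$ such that $\ip{v_i}{z}\ge t/(n+1)$ for every $i\in\{0,\dots,n\}$ with $v_{i,j}=1$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto the span of $v_0,\dots,v_n$. Its trace is at most $n+1$, so some $j$ has $\ell:=P_{jj}\le(n+1)/t$. We have $\|Pe_j\|^2=\ell$ and $\ip{v_i}{Pe_j}=v_{i,j}$. Taking $i=0$ shows $\ell>0$.

Let $x=2Pe_j/\ell$, and obtain $z$ by truncating the entries of $x$ to $[-1,1]$. Since $|a|-1\le a^2/4$ for all real $a$, we get $\|x-z\|_1\le\|x\|^2/4=1/\ell$. Hence $v_{i,j}=1$ implies $\ip{v_i}{z}\ge2/\ell-1/\ell\ge t/(n+1)$.
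\end{proof}

\begin{theorem}\label{th:many}
Let $\rho=\lceil\sqrt{2(n+1)\ln(2n+2)}\,\rceil$. A non-losing policy with
\[
|p|>\frac t2+\frac{t}{n+2}-\rho
\]
exists and can be computed deterministically in polynomial time.
\end{theorem}
\begin{proof}
Put $h=t/(n+1)$. If $h\le\rho$, Theorem~\ref{th:CW} suffices. Otherwise take $j$ and $z$ from Lemma~\ref{lem:column}, and set $q=(1-\lambda)z+\lambda\one$ with $\lambda=(h-\rho)/(h+t)\in(0,1)$. Every voter with $v_{i,j}=1$ has
\[
\ip{v_i}{q}\ge(1-\lambda)h-\lambda t=\rho,
\qquad\text{while}\qquad
\ip{\one}{q}\ge\rho+2\lambda t\ge\frac{2t}{n+2}-\rho .
\]

As long as more than $n+1$ entries of $q$ lie in $(-1,1)$, some nonzero vector supported on these entries is orthogonal to $v_0,\dots,v_n$. Move $q$ along it until another entry reaches $\pm1$. This changes none of the inner products above.

Now round the at most $n+1$ fractional entries independently to $\pm1$, preserving their means, and call the result $p$. By Hoeffding's inequality, for each $i\in\{0,\dots,n\}$,
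\[
\P\big(\ip{v_i}{p-q}\le-\rho\big)\le e^{-\rho^2/(2n+2)}\le\frac1{2n+2}.
\]
So with probability at least $1/2$ none of these events occurs. The method of conditional expectations, applied to the exponential moments in Hoeffding's bound, finds such a rounding deterministically \cite{Rag}. Then all voters with $v_{i,j}=1$ support $p$, and $b_p>2t/(n+2)-2\rho$.
\end{proof}

\section{The Case $t\le n^{5/3}$}

Theorem~\ref{th:many} says nothing when $t$ is below $n^{3/2}$, so we turn to a probabilistic argument. The proof in \cite{CW} rests on the fact that, for a uniformly random policy, $\E[b_p\sgn\ip{v}{p}]$ is a positive multiple of $\sum_jv_j$. By \eqref{eq:maj}, this gives $\E[b_p\,b_{p,\calP}]\ge0$.

We will see that such an inequality yields a non-losing policy with $b_p=\Omega(\sigma/\sqrt n)$, where $\sigma$ is the standard deviation of $b_p$. The uniform distribution has $\sigma=\sqrt t$, and we need $\sigma=\Omega(t/\sqrt n)$. So we want to multiply the variance by a factor $\kappa$ of order $t/n$. The difficulty is that the vote can be decided by a single voter, so the identity has to be kept with a relative error of order $1/n$ per voter. We first make all second moments exactly right, and then show that the remaining error is this small.

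\subsection{A Distribution That Treats All Voters Alike}

In this subsection we fix a block of $s$ issues, a nonzero subspace $L\subseteq\R^s$, and a number $\kappa\ge1$ with $\kappa\dim L\le s$. Later, $L$ will be spanned by the restrictions of $v_0,\dots,v_n$ to the block. We begin by weighting the issues.

\begin{lemma}\label{lem:weights}
There are $\tau_1,\dots,\tau_s\in[1/\kappa,1]$ with $\sum_j1/\tau_j\ge\kappa s/2$ such that, for $T=\diag(\tau)$, the orthogonal projection $P$ onto $T^{-1/2}L$ satisfies $P_{jj}\le\tau_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $c_1,\dots,c_s$ be the columns of a matrix whose rows form a basis of $L$. For a positive vector $\tau$ put $M(\tau)=\sum_jc_jc_j^\top/\tau_j$, so that $P_{jj}=c_j^\top M(\tau)^{-1}c_j/\tau_j$. Consider the map
\[
\tau_j\mapsto\max\Big\{1/\kappa,\ \big(c_j^\top M(\tau)^{-1}c_j\big)^{1/2}\Big\}.
\]
If every $\tau_j$ changes by a factor within $e^{\pm\delta}$, then so does the quadratic form $M(\tau)^{-1}$, and the image changes by factors within $e^{\pm\delta/2}$. The map is therefore a contraction for the distance $\|\log\tau-\log\tau'\|_\infty$.

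At its fixed point, $\tau_j=\max\{1/\kappa,P_{jj}\}$. Hence $\sum_j\tau_j\le s/\kappa+\dim L\le2s/\kappa$, and Cauchy--Schwarz gives $\sum_j1/\tau_j\ge\kappa s/2$.
\end{proof}

\paragraph{Block Experiment.} Let $\Sigma$ be an $s\times s$ covariance matrix with unit diagonal, and let $\phi(x)=\frac12\sin x$. Draw $G\sim N(0,\Sigma)$. Given $G$, draw the signs $p_1,\dots,p_s$ independently with means $\phi(G_1),\dots,\phi(G_s)$.

\medskip
The vectors $p$ and $-p$ have the same law. From $2\sin a\sin b=\cos(a-b)-\cos(a+b)$ we get
\begin{equation}\label{eq:sinh}
\E[p_jp_l]=\frac{\sinh\Sigma_{jl}}{4e}\qquad(j\ne l).
\end{equation}
We choose $\Sigma$ so that, seen from $L$, these signs look like uncorrelated variables with large variances $u_j$.

\begin{lemma}\label{lem:cov}
There are a matrix $\Sigma\succeq I/2$ with unit diagonal and numbers $u_1,\dots,u_s>0$ such that:
\begin{enumerate}
\item[(a)] $\|\Sigma\|\le2\kappa$, and $\|\Sigma v\|_\infty\le2\kappa$ for all $v\in L\cap\{\pm1\}^s$;
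\item[(b)] $\E[\ip{v}{p}\ip{y}{p}]=\sum_ju_jv_jy_j$ for all $v,y\in L$;
\item[(c)] $\kappa s/100\le\sum_ju_j\le2\kappa s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $T$ and $P$ from Lemma~\ref{lem:weights}, and let $Q=I-P$. Let $\mathcal K$ be the set of symmetric matrices $B$ with $0\preceq B\preceq I/2$ and $B_{jj}\le\tau_j/2$ for all $j$. For $B\in\mathcal K$ define
\[
A=T^{-1/2}BT^{-1/2},\qquad R=T^{1/2}(\sinh A-A)T^{1/2},\qquad \Psi(B)=\tfrac14P+2QRQ-R .
\]
The matrix $A$ is positive semidefinite, with entries of absolute value at most $1/2$.

\emph{The map $\Psi$ sends $\mathcal K$ to itself.} We have $R=B\odot H$, where $H=\sum_{k\ge1}A^{\odot2k}/(2k+1)!$ is positive semidefinite and $H_{jj}\le2\sinh(1/2)-1<1/20$. By Schur's product theorem, $0\preceq B\odot H\preceq\|B\|\max_jH_{jj}\cdot I$. Hence
\[
0\preceq R\preceq I/40,\qquad R_{jj}\le\tau_j/40 .
\]
Since $2PRP+2QRQ-R=(P-Q)R(P-Q)\succeq0$, we get $\Psi(B)\succeq\frac14P-2PRP\succeq0$. Also $\Psi(B)\preceq\frac14P+2QRQ\preceq I/2$. Finally,
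\[
(QRQ)_{jj}=\|R^{1/2}(e_j-Pe_j)\|^2\le2R_{jj}+2\|R\|P_{jj}\le\tau_j/10,
\]
so $\Psi(B)_{jj}\le\tau_j/4+\tau_j/5\le\tau_j/2$.

\emph{The map $\Psi$ is a contraction in the Frobenius norm.} Each $R_{jl}$ is a function of $B_{jl}$ with Lipschitz constant at most $\cosh(1/2)-1<1/7$. The map $R\mapsto2QRQ-R$ is an isometry, as it only negates the blocks $PRP$, $PRQ$ and $QRP$.

Let $B$ be the fixed point. Then $T^{1/2}(\sinh A)T^{1/2}=B+R=\frac14P+2QRQ$. For $v\in L$, the vector $T^{-1/2}v$ is fixed by $P$ and annihilated by $Q$. Therefore
\begin{equation}\label{eq:eigen}
(\sinh A)\,v=\tfrac14T^{-1}v\qquad\text{for all } v\in L .
\end{equation}
Define
\[
\Sigma=A+\diag(1-A_{jj}),\qquad u_j=\frac1{16e\tau_j}+1-\frac{\sinh A_{jj}}{4e}.
\]
Then $\Sigma\succeq I/2$. Part (b) follows from \eqref{eq:sinh} and \eqref{eq:eigen}. Part (c) follows from $1/(16e\tau_j)\le u_j\le2\kappa$ and Lemma~\ref{lem:weights}.

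For (a), note that $\|A\|\le\kappa/2$, so $\|\Sigma\|\le2\kappa$. Moreover,
\[
\sum_l|\sinh A_{jl}-A_{jl}|\le\sum_lA_{jl}^2\le\|A\|A_{jj}\le\kappa/4 .
\]
Together with \eqref{eq:eigen}, this gives $\|Av\|_\infty\le\kappa/2$ for $v\in L\cap\{\pm1\}^s$, and so $\|\Sigma v\|_\infty\le2\kappa$.
\end{proof}

\subsection{A Second-Order Normal Approximation}

We use three standard facts about $G\sim N(0,\Sigma)$; see, e.g., \cite{BGH}. Let $G'$ be an independent copy of $G$ and $G^\lambda=\lambda G+\sqrt{1-\lambda^2}\,G'$. For smooth functions $U,H$ with bounded gradients,
\begin{align}
\Cov(U,H)&=\int_0^1\E\,\ip{\nabla U(G^\lambda)}{\Sigma\nabla H(G)}\,d\lambda,\label{eq:covid}\\
\Var U&\le\|\Sigma\|\,\E\|\nabla U\|^2,\label{eq:poincare}\\
\E|U-\E U|^4&=O\big(\|\Sigma\|^2\sup\|\nabla U\|^4\big).\label{eq:conc}
\end{align}
They extend to complex-valued functions, with $\Cov(U,H)=\E[UH]-\E U\,\E H$ and $\Var U=\E|U-\E U|^2$.

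The left-hand side in the next lemma would vanish if $X$ and $Y$ were jointly Gaussian. The symmetry of the experiment is what makes it as small as $\theta^3$.

\begin{lemma}\label{lem:stein}
Run the block experiment with $\Sigma$ from Lemma~\ref{lem:cov}. Let $v,y\in L\cap\{\pm1\}^s$, $X=\ip{v}{p}$ and $Y=\ip{y}{p}$. For $0\le\theta\le1/4$,
\[
\E[Ye^{\ii\theta X}]-\ii\theta\,\E[XY]\,\E[e^{\ii\theta X}]=O(\kappa^3s\,\theta^3).
\]
\end{lemma}
\begin{proof}
Multiplying $G_j$, $p_j$ and $y_j$ by $v_j$, we may assume $v=\one$. The new covariance matrix has unit diagonal, and $\|\Sigma\|$, $\|\Sigma\one\|_\infty$ and $\|\Sigma y\|_\infty$ are at most $2\kappa$. Put $r=\tan\theta$ and define the scalar functions
\[
\xi=\frac{\phi'}{1+\ii r\phi},\qquad
\omega=\frac{1-\phi^2}{1+\ii r\phi},\qquad
\alpha(x)=\frac12\int_0^1\cos(\lambda x)\,e^{-(1-\lambda^2)/2}\,d\lambda .
\]
These functions and their first two derivatives are $O(1)$, even for complex $r$ with $|r|\le1$. The vectors
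\[
F_1(G)=\Sigma\,\xi(G),\qquad F_2(G)=\Sigma\,(y\odot\alpha(G))
\]
thus have norm $O(\kappa\sqrt s)$.

\emph{Step 1: an exact expansion.} Let
\[
\Pi=\E[e^{\ii\theta X}\mid G]=\prod_j\big(\cos\theta+\ii\phi(G_j)\sin\theta\big).
\]
Then $|\Pi|\le1$ and $\nabla\Pi=\ii r\,\Pi\,\xi(G)$. So \eqref{eq:covid} reads
\begin{equation}\label{eq:parts}
\E[U\Pi]=\E U\,\E\Pi+\ii r\,\E[(\mathcal TU)\,\Pi],
\qquad
\mathcal TU(G)=\int_0^1\E_{G'}\ip{\nabla U(G^\lambda)}{F_1(G)}\,d\lambda .
\end{equation}
Conditional independence gives
\[
\E[p_je^{\ii\theta X}\mid G]=\Pi\,\frac{\phi(G_j)+\ii r}{1+\ii r\phi(G_j)}=\Pi\,\big(\phi(G_j)+\ii r\,\omega(G_j)\big).
\]
The function $U_0=\ip{y}{\phi(G)}$ has mean zero, and $\mathcal TU_0=\ip{y\odot\alpha(G)}{F_1(G)}$. Define
\[
U_1=\ip{y\odot\alpha(G)}{F_1(G)}+\ip{y}{\omega(G)},\qquad U_2=\mathcal TU_1 .
\]
Applying \eqref{eq:parts} to $U_0$ and then to $U_1$ yields
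\begin{equation}\label{eq:expand}
\E[Ye^{\ii\theta X}]=\ii r\,\E[U_1\Pi]=\ii r\,\E U_1\,\E\Pi-r^2\,\E U_2\,\E\Pi-r^2\Cov(U_2,\Pi).
\end{equation}

\emph{Step 2: the two means.} Suppressing the argument $G$,
\[
\nabla U_1=y\odot\alpha'\odot F_1+\xi'\odot F_2+y\odot\omega' .
\]
Hence $U_1=O(\kappa s)$, $\|\nabla U_1\|=O(\kappa\sqrt s)$ and $U_2=O(\kappa^2s)$, uniformly for complex $|r|\le1$. The substitution $(r,G)\mapsto(-r,-G)$ preserves $\xi(G)$, $\omega(G)$ and $\alpha(G)$. So it preserves $U_1$ and negates $U_2$. It follows that $\E U_1$ is an even and $\E U_2$ an odd analytic function of $r$ in the unit disc. By the Schwarz lemma,
\[
\E U_1=\E U_1|_{r=0}+O(\kappa s\,r^2),\qquad \E U_2=O(\kappa^2s\,r).
\]
Dividing \eqref{eq:expand} by $\ii\theta$ and letting $\theta\to0$ shows that $\E U_1|_{r=0}=\E[XY]$.

\emph{Step 3: the covariance.} All $G_l$ have the same law. So the $j$-th entries of $F_1$ and $F_2$ have means $O(|(\Sigma\one)_j|)$ and $O(|(\Sigma y)_j|)$, both of which are $O(\kappa)$. Their gradients have norm $O(\|\Sigma e_j\|)=O(\sqrt\kappa)$, because $\|\Sigma e_j\|^2\le\|\Sigma\|\Sigma_{jj}$. By \eqref{eq:conc},
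\begin{equation}\label{eq:fourth}
\E\|F_1\|_4^4+\E\|F_2\|_4^4=O(\kappa^4s).
\end{equation}
Differentiating once more gives
\begin{gather*}
\nabla^2U_1=\diag(y\odot\alpha''\odot F_1+\xi''\odot F_2)+D,\qquad\text{where }\|D\|=O(\kappa),\\
\nabla U_2=\int_0^1\E_{G'}\Big[\lambda\,\nabla^2U_1(G^\lambda)F_1(G)+\xi'(G)\odot\Sigma\nabla U_1(G^\lambda)\Big]d\lambda .
\end{gather*}
Inside the last bracket, the contribution of $D$ and the second summand both have norm $O(\kappa^2\sqrt s)$. The remaining contribution has norm
\[
O\big((\|F_1(G^\lambda)\|_4+\|F_2(G^\lambda)\|_4)\,\|F_1(G)\|_4\big).
\]
Since $G^\lambda$ has the law of $G$, Jensen's inequality, Cauchy--Schwarz and \eqref{eq:fourth} give $\E\|\nabla U_2\|^2=O(\kappa^4s)$. By \eqref{eq:poincare}, $\Var U_2=O(\kappa^5s)$ and $\Var\Pi=O(\kappa s\,r^2)$. Thus $\Cov(U_2,\Pi)=O(\kappa^3s\,r)$.

Substituting Steps 2 and 3 into \eqref{eq:expand}, and using $r=\theta+O(\theta^3)$ and $\E[XY]=O(\kappa s)$, proves the lemma.
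\end{proof}

To pass from exponentials to votes we have to integrate over $\theta$, so the error must also decay for large $\theta$. A constant number of independent blocks provides this decay.

\paragraph{Full Experiment.} Let $\kappa\ge1$ satisfy $\kappa(n+1)\le\lfloor t/11\rfloor$. Split the issues into eleven blocks of nearly equal size. In each block, let $L$ be spanned by the restrictions of $v_0,\dots,v_n$, and run the block experiment with the matrix from Lemma~\ref{lem:cov}, independently of the other blocks. This gives a random policy $p$ and numbers $u_1,\dots,u_t>0$. Put
\[
\sigma^2=\E[b_p^2]=\sum_{j=1}^tu_j=\Theta(\kappa t).
\]

\begin{lemma}\label{lem:linear}
Suppose that $\kappa\le t^{2/5}$ and that $t$ exceeds a suitable absolute constant. Then $\P(b_p=x)=O(1/\sigma)$ for all $x$. Moreover, there is $\gamma\ge0$ such that for every $i\in\{0,\dots,n\}$,
\[
\E\big[b_p\sgn\ip{v_i}{p}\big]=\gamma\sum_{j=1}^tu_jv_{i,j}+O\Big(\frac{\sigma\kappa}{t}\Big).
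\]
\end{lemma}
\begin{proof}
Let $X=\ip{v_i}{p}$ and $Y=b_p$, and let $X_k$ and $Y_k$ be the contributions of block $k$. By Lemma~\ref{lem:cov}, $\E[XY]=\sum_ju_jv_{i,j}$, and $\sigma_k^2=\E[X_k^2]=\Theta(\sigma^2)$ does not depend on $i$. Put
\[
\chi_k(\theta)=\E[e^{\ii\theta X_k}],\qquad\psi_k(\theta)=e^{-\sigma_k^2\theta^2/2},\qquad\theta_0=t^{-9/20}\le1/4 .
\]

\emph{Small frequencies.} Let $0\le\theta\le\theta_0$. Lemma~\ref{lem:stein} with $y=v$ gives $\chi_k'=-\sigma_k^2\theta\chi_k+O(\kappa^3t\theta^3)$. Since $\chi_k(0)=1$, it follows that
\[
|\chi_k-\psi_k|=O\Big(\kappa^3t\,\theta^2\int_0^\theta x\,e^{-\sigma_k^2(\theta^2-x^2)/2}\,dx\Big)=O\Big(\frac{\kappa^3t\,\theta^2}{\sigma_k^2}\Big)=O(\kappa^2\theta^2).
\]
In this range $\kappa^2\theta^2\le t^{-1/10}$ and $\sigma\theta=O(t^{1/4})$. So both $\chi_k$ and $\psi_k$ are $O((1+\sigma\theta)^{-2/5})$, and a product of ten such factors is $O(w)$, where $w=(1+\sigma\theta)^{-4}$. In particular, telescoping gives
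\[
\prod_k\chi_k=e^{-\sigma^2\theta^2/2}+O(\kappa^2\theta^2w).
\]
By independence, $\E[Ye^{\ii\theta X}]=\sum_k\E[Y_ke^{\ii\theta X_k}]\prod_{l\ne k}\chi_l$. Apply Lemma~\ref{lem:stein} to each summand, use $|\E[XY]|=O(\kappa t)$, and take imaginary parts:
\begin{equation}\label{eq:small}
\E[Y\sin(\theta X)]=\theta\,\E[XY]\,e^{-\sigma^2\theta^2/2}+O(\kappa^3t\,\theta^3w).
\end{equation}

\emph{Large frequencies.} Let $\theta_0\le\theta\le\pi/2$. Given the Gaussian vectors, the signs $p_j$ are independent with means in $[-\frac12,\frac12]$. The conditional expectation of $e^{\pm\ii\theta p_j}$ then has squared modulus at most $1-\frac34\sin^2\theta$. Hence $\E[e^{\ii\theta X}]$ and $\E[Ye^{\ii\theta X}]$ both have modulus at most
\begin{equation}\label{eq:large}
t\,\big(1-\tfrac34\sin^2\theta_0\big)^{(t-1)/2}=\exp\big(-\Omega(t^{1/10})\big).
\end{equation}

\emph{Inversion.} The variable $X$ always has the parity of $t$. Therefore
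\[
\P(X=x)\le\frac2\pi\int_0^{\pi/2}|\E[e^{\ii\theta X}]|\,d\theta=O(1/\sigma),
\]
and the case $i=0$ is the first claim.

For integers $x$ with the parity of $t$, the Dirichlet kernel integral gives
\[
\sgn x=\int_0^{\pi/2}h(\theta)\sin(\theta x)\,d\theta,\qquad
h(\theta)=\begin{cases}2/(\pi\sin\theta)&t\text{ odd},\\ 2/(\pi\tan\theta)&t\text{ even}.\end{cases}
\]
In both cases $0\le h(\theta)\le1/\theta$. Let $\gamma=\int_0^{\theta_0}\theta\,h(\theta)\,e^{-\sigma^2\theta^2/2}\,d\theta$, which is nonnegative and does not depend on $i$. By \eqref{eq:small} and \eqref{eq:large}, $\E[Y\sgn X]$ differs from $\gamma\,\E[XY]$ by
\[
O\Big(\kappa^3t\int_0^\infty\frac{\theta^2\,d\theta}{(1+\sigma\theta)^4}\Big)+\exp\big(-\Omega(t^{1/10})\big)=O\Big(\frac{\kappa^3t}{\sigma^3}\Big)=O\Big(\frac{\sigma\kappa}{t}\Big).\qedhere
\]
\end{proof}

\subsection{Finding the Policy in Polynomial Time}

Summing Lemma~\ref{lem:linear} over the voters shows that the full experiment succeeds reasonably often.

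\begin{lemma}\label{lem:success}
There is an absolute constant $\varepsilon>0$ with the following property. Suppose $n/\varepsilon\le t\le n^{5/3}$, and run the full experiment with $\kappa=\varepsilon t/n$. With probability $\Omega(n^{-2})$, one of $p$ and $-p$ is non-losing and has $t/2+\Omega(t/n)$ entries $+1$.
\end{lemma}
\begin{proof}
We have $1\le\kappa\le t^{2/5}$, $\kappa(n+1)\le2\varepsilon t$ and $t\ge1/\varepsilon$. So for small $\varepsilon$ the experiment is defined and Lemma~\ref{lem:linear} applies, with constants that do not depend on $\varepsilon$. By \eqref{eq:maj},
\[
\E[b_p\,b_{p,\calP}]=\gamma\sum_ju_j\sum_{i=1}^nv_{i,j}+O\Big(\frac{n\sigma\kappa}{t}\Big)\ge-O(\varepsilon\sigma).
\]
The bound $\P(b_p=x)=O(1/\sigma)$ implies that $\E|b_p|=\Omega(\sigma)$, and that for every $\beta>0$,
\begin{equation}\label{eq:low}
\E\big[\,|b_p|\,;\ |b_p|\le\beta\,\big]=O(\beta^2/\sigma).
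\end{equation}

Let $W$ be the event $b_p\,b_{p,\calP}\ge0$. On $W$ this product is at most $n|b_p|$. Off $W$ it is at most $-|b_p|$, because the balance is an integer. Therefore
\[
(n+1)\,\E\big[\,|b_p|\,;\ W\,\big]\ge\E|b_p|+\E[b_p\,b_{p,\calP}]\ge\Omega(\sigma)-O(\varepsilon\sigma).
\]
Now fix $\varepsilon$ small enough that $\E[\,|b_p|\,;W\,]\ge c_1\sigma/n$ for an absolute constant $c_1>0$.

Take $\beta=c_2\sigma/\sqrt n$, with $c_2$ small enough that \eqref{eq:low} is at most $c_1\sigma/(2n)$. Let $W'$ be the event that $W$ holds and $|b_p|>\beta$. Then $\E[\,|b_p|\,;W'\,]\ge c_1\sigma/(2n)$, and Cauchy--Schwarz gives $\P(W')\ge c_1^2/(4n^2)$. On $W'$, the policy $q=\sgn(b_p)\,p$ is non-losing and has $b_q>\beta=\Omega(\sqrt{\kappa t/n})=\Omega(t/n)$.
\end{proof}

We now have all the pieces of the main theorem.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that every profile with $n$ voters and $t$ issues has a non-losing policy with
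\[
|p|\ge\frac t2+\max\Big\{\frac12,\ \frac{ct}{n}\Big\}.
\]
If every issue has a strict majority, in particular if $n$ is odd, there is a winning policy with this property. Such policies can be found by a randomized algorithm that is always correct and runs in expected polynomial time. Consequently, $g(n,t)=\Theta(1+t/n)$.
\end{theorem}
\begin{proof}
It suffices to achieve $|p|\ge t/2+ct/n$, since this forces the integer $b_p$ to be at least $1$. Let $C\ge1/\varepsilon$ be a large constant.
\begin{itemize}
\item If $t<Cn$, use Theorem~\ref{th:CW}.
\item If $t\ge Cn$ and $t>n^{5/3}$, use Theorem~\ref{th:many}. Here $t/n\ge\max\{C,n^{2/3}\}$ and $\rho=O(\sqrt{n\log(2n)})$, so $t/(n+2)\ge2\rho$ once $C$ is large enough.
\item If $Cn\le t\le n^{5/3}$, repeat the full experiment, checking $p$ and $-p$ each time. By Lemma~\ref{lem:success}, the expected number of rounds is $O(n^2)$.
\end{itemize}

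Finite precision suffices in the last case. The weights $\tau_j$ lie in $[1/t,1]$, and both fixed points come from contractions with ratio at most $1/2$. Iterating them computes each $\Sigma$ to any inverse-polynomial accuracy in polynomial time. Since $\Sigma\succeq I/2$, we can then sample $p$ within total variation distance $t^{-3}$, which is negligible against the success probability.

If every issue has a strict majority, add a voter with vote $-\one$. Condition \eqref{eq:maj} still holds, and the new voter opposes every policy with $|p|>t/2$. A non-losing policy of this kind for the enlarged profile therefore wins in the original one. This costs at most a factor of two in $c$. The last assertion follows with Lemma~\ref{lem:upper}.
\end{proof}

The theorem also limits where the hardness result of \cite{CW} can apply: its difficult instances must have $n=\Omega(t)$.

\begin{corollary}
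For $k\ge1$, whether a non-losing policy with $|p|\ge\lfloor t/2\rfloor+k$ exists can be decided in time $2^{O(kn)}+O(nt)$.
\end{corollary}
\begin{proof}
If $t\ge kn/c$, the answer is yes. Otherwise, try all $2^t$ policies.
\end{proof}

\section{Conclusions and Future Work}

The guarantee of just over half of the issues is tight up to an additive constant exactly when $t=O(n)$. For longer agendas the best guarantee exceeds one half by a fraction $\Theta(1/n)$ of the issues, and this can be reached efficiently.

The main remaining question is the constant. For fixed $n$, Theorem~\ref{th:many} and Lemma~\ref{lem:upper} give
\[
\frac1{n+2}\le\liminf_{t\to\infty}\frac{g(n,t)}t\le\limsup_{t\to\infty}\frac{g(n,t)}t\le\frac1{\lfloor n/2\rfloor+1}.
\]
We conjecture that the upper bound is the truth, but have not been able to prove it. A second question is whether randomness is needed. Theorems~\ref{th:CW} and~\ref{th:many} achieve the optimal order deterministically when $t=O(n)$ and when $t$ exceeds a constant multiple of $n^{3/2}\sqrt{\log(2n)}$. In between we only have a randomized algorithm.

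\appendix
\section{Large Majorities Do Not Help}

One might hope for a similar gain in large electorates whose majorities are comfortable. Indeed, by Wagner's rule \cite{Wag}, the issue-wise majority itself survives once the majorities reach three-fourths. We show that just below this threshold, no fraction of the issues above one half can be guaranteed.

\begin{theorem}\label{th:threshold}
Let $\eta\in(0,1/5]$ be rational and $t\ge\eta^{-5}$. There is a profile in which every issue has a majority of $\mu=3/4-\eta-\eta^2$, and every policy with $b_p\ge\eta t$ is opposed by more than half of the voters.
\end{theorem}
\begin{proof}
A fraction $1/2-\eta$ of the voters vote $\one$. The votes of the others are distributed exactly like a random vector $v$ with independent entries, each equal to $+1$ with probability $1/2-\eta$. As $\eta$ is rational, finitely many voters suffice. On each issue the share of $+1$ is $(1/2-\eta)+(1/2+\eta)(1/2-\eta)=\mu$.

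If $b_p\ge\eta t$, then $\ip{v}{p}$ has mean $-2\eta b_p\le-2\eta^2t$ and variance at most $t$. By Chebyshev's inequality, it is nonnegative with probability at most $1/(4\eta^4t)\le\eta/4$. So $p$ is opposed by a fraction at least $(1/2+\eta)(1-\eta/4)>1/2$ of the voters.
\end{proof}

Fritsch and Wattenhofer \cite{FW} score a policy by the number of pairs $(i,j)$ with $v_{i,j}=p_j$. They consider the policies opposed by at most half of the voters, and divide the best score among these by the score of the issue-wise majority. The \emph{price of majority support} $r_t$ is the worst case of this ratio over all profiles with $t$ issues. They prove $r_t\ge2/3-4/(3t)$ and $\limsup_{t\to\infty}r_t\le2\sqrt6-4\approx0.90$, and report a numerical upper bound of about $0.79$. Their lower bound is asymptotically exact.

\begin{corollary}
$\lim_{t\to\infty}r_t=2/3$.
\end{corollary}
\begin{proof}
In the profile of Theorem~\ref{th:threshold}, a policy $p$ scores $nt\,\big(\frac12+(\mu-\frac12)b_p/t\big)$. This equals $nt\mu$ for $p=\one$, and is at most $nt\,(1/2+\eta/4)$ for every policy opposed by at most half of the voters. Hence $\limsup_{t\to\infty}r_t\le(1/2+\eta/4)/\mu$, which tends to $2/3$ as $\eta\to0$.
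\end{proof}

\end{document}
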